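\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\supp}{\operatorname{supp}}

\title[The X-ray transform via a Carleman estimate]{The X-ray transform on asymptotically conic spaces via a Carleman estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C65, 44A12}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Vasy and Zachos that, in dimension at least three, the geodesic X-ray transform of an asymptotically conic manifold is injective near infinity. The proof needs no hypothesis on conjugate points, and it extends to functions with decay of a fixed polynomial order.

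In place of a pseudodifferential algebra we use a Carleman estimate. It follows from the Euclidean Fourier slice theorem by rescaling thin columns that reach out to infinity.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold $(M,g)$ of dimension $n$, the geodesic X-ray transform of a function $f$ is the collection of its arclength integrals
$$
If(\gamma)=\int_\gamma f
$$
over geodesics $\gamma$. The basic inverse problem is to decide whether these integrals determine $f$. In its local form, one knows the integrals over the geodesics contained in an open set $O$ and asks for $f|_O$.

For rapidly decreasing functions on the exterior of a Euclidean ball, the answer is given by Helgason's support theorem \cite{Helgason}. For general smooth metrics and $n\geq3$, Uhlmann and Vasy \cite{UV} proved local injectivity near a strictly convex boundary point, and then global injectivity by stripping off the layers of a convex foliation. A semiclassical form of their argument is due to Vasy \cite{Vasy}; see \cite{Two} for a recent and different approach on compact manifolds.

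Here we consider noncompact ends, which have no outermost layer from which to start. Let $M$ be the interior of a compact manifold $\overline M$ with boundary $Y$ and boundary defining function $x$. Following Melrose \cite{Melrose}, call $g$ asymptotically conic if, in a collar of $Y$,
$$
g=\frac{dx^2}{x^4}+\frac{h}{x^2},
$$
with $h$ a symmetric 2-tensor, smooth on $\overline M$, that restricts to a metric $h_0$ on $Y$. Guillarmou, Lassas and Tzou \cite{GLT} proved that $I$ is injective on $x^kC^\infty(\overline M)$, $k>n/2+1$, when $g$ is non-trapping and has no conjugate points. The local problem at infinity was solved by Vasy and Zachos.

\begin{thm}[Vasy and Zachos {\cite[Theorem~1.3]{VZ}}]\label{thm:VZ}
Let $g$ be asymptotically conic, let $n\geq3$, and assume that $(Y,h_0)$ has no conjugate points within distance $\pi/2$. There is a collar $O=\{x<\bar x\}$ such that, for each $p>0$ and a suitable $C>0$, the integrals of $f\in e^{-C/x^{2p}}L^2_g$ over the geodesics in $O$ determine $f|_O$.
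\end{thm}

Their proof constructs the 1-cusp pseudodifferential algebra and a semiclassical version of it. Stationary phase shows that a conjugated normal operator is elliptic in this algebra, which is then joined to the scattering algebra at $x=\bar x$. Jia and Vasy \cite{JV} extended the method to tensors. We know of no other proof of Theorem~\ref{thm:VZ}.

We prove the following stronger statement using Plancherel's theorem, interpolation of Sobolev spaces and elementary facts about ordinary differential equations. A set of geodesics is called null if their tangent vectors form a null set in $TM$.

\begin{thm}[See Corollaries~\ref{cor:rapid} and \ref{cor:finite}]\label{thm:main}
Let $g$ be any asymptotically conic metric and let $n\geq3$. For every sufficiently small $\bar x>0$ the collar $O=\{x<\bar x\}$ has the following property. If $f\in x^kL^2_g(O)$ for all $k$, and $If(\gamma)=0$ for almost every complete geodesic $\gamma\subset O$, then $f=0$.

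Moreover, it suffices that $f\in x^kL^2_g(O)$ for one large $k$ depending only on $g$.
\end{thm}

\begin{rmk}
The first assertion already contains Theorem~\ref{thm:VZ}, for all $p>0$ and all $C>0$, because $e^{-C/x^{2p}}L^2_g\subset x^kL^2_g$ for every $k$. The second is a supplement, proved in Section~\ref{sec:finite}. Our method also gives a stability estimate, Theorem~\ref{thm:carleman}. It does not give the pseudodifferential description of the normal operator obtained in \cite{VZ}.
\end{rmk}

\subsection{Analytic ingredients}
Put $s=-\log x$. For large $N$ we bound $e^{Ns}f$ in $H^{-1/2}$ by a weighted $L^2$ norm of $If$. There are three observations.

First, in a thin column $\RR_s\times\{|y|<\ell\}$ over a small ball of $Y$, we replace $s$ by a function $\sigma\approx s-|y|^2/2$ whose level sets have vanishing second fundamental form on the axis $y=0$. After an anisotropic dilation, the geodesics almost tangent to these level sets are almost straight lines, and $e^{N\sigma}$ varies slowly. The Fourier slice theorem then controls $e^{N\sigma}f$ in the column by integrals over short geodesic segments.

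Second, once such a geodesic has left the column, convexity forces $s$ to exceed the initial value of $\sigma$ by $c\ell^2$. The rest of the integral therefore carries a factor $e^{-cN\ell^2}$. With our choice of $\ell$ this beats every power of $N$, so cutoffs, coordinate changes and the sum over columns can all be estimated crudely.

Third, the rest of the integral is a superposition of short integrals transported by the flow. Each short integral is bounded from $H^{-1/2}$ to $L^2$, and the flow acts on $L^2$ with at most exponential growth. This is why conjugate points do not matter.

The work closest to ours in method is \cite{Vasy}. We take the exponential weights, the almost tangent geodesics and the role of $n\geq3$ from \cite{UV}. The large parameter comes from \cite{Vasy,VZ}, and \eqref{eq:escape} is a variant of \cite[Lemma~3.1]{Vasy}. Section~\ref{sec:model} reproves, in the uniform form we need, two familiar facts: the Euclidean Sobolev estimate \cite{Natterer}, and the continuous dependence of the normal operator on the curves and weights \cite{FSU}. Forward estimates for the outer parts of geodesics also occur in quantitative layer stripping \cite{Bohr}. Bending a weight quadratically in order to localize, and letting $N\to\infty$, are classical devices of unique continuation \cite[Chapter~28]{Hormander}. The Carleman estimates of Paternain and Salo \cite{PS} are of another kind, as they concern the transport equation in negative or nonpositive curvature.

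\subsection{Conic geometry on a cylinder}\label{sec:cylinder}
In the variable $s$ we have $g=e^{2s}(ds^2+h)$. Since $dx=-e^{-s}ds$, the tensor $h-h_0$ is $O(e^{-s})$ together with all its derivatives in $(s,y)$. Take a smooth $\kappa:\RR\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For large $s_0$,
$$
\hat g=ds^2+h_0+\kappa(s-s_0)(h-h_0)
$$
is a complete metric on $Z=\RR\times Y$, as close to $ds^2+h_0$ in $C^1$ as we wish, and $g=e^{2s}\hat g$ for $s\geq s_0$. Lengths, connections and measures on $Z$ and $TZ$ will be those of $\hat g$. Functions on $Z$ are also regarded as functions on $TZ$.

For $\xi\in TZ$ let $\gamma_\xi$ be the solution of
\begin{equation}\label{eq:ode}
\nabla_t\dot\gamma=|\dot\gamma|^2\nabla s-\dot s\,\dot\gamma,\qquad \dot\gamma(0)=\xi,
\end{equation}
where $\dot s=ds(\dot\gamma)$. The right side is orthogonal to $\dot\gamma$, so $\gamma_\xi$ has constant speed and exists for all time. Its acceleration in the metric $e^{2s}\hat g$ is $\nabla_t\dot\gamma+2\dot s\dot\gamma-|\dot\gamma|^2\nabla s=\dot s\dot\gamma$, so it is a reparametrized geodesic of that metric. Set
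$$
Jf(\xi)=\int_\RR f(\gamma_\xi(t))\,dt.
$$
If $\xi\neq0$ and $\gamma_\xi$ stays in $\{s>s_0\}$, then it traces out a complete $g$-geodesic, and
\begin{equation}\label{eq:IJ}
If(\gamma_\xi)=|\xi|\,J(e^sf)(\xi).
\end{equation}

For the product metric $\nabla^2s=0$ and $|\nabla s|=1$. We fix $s_0$ so large that $\hat g$-lengths and product lengths differ by a factor of at most $11/10$, and that along every solution of \eqref{eq:ode}
\begin{equation}\label{eq:convex}
\ddot s=\nabla^2s(\dot\gamma,\dot\gamma)+|\nabla s|^2|\dot\gamma|^2-\dot s^2\geq\tfrac12|\dot\gamma|^2-\dot s^2.
\end{equation}
Theorem~\ref{thm:main} will hold for all $\bar x\leq e^{-s_0}$.

\section{The Euclidean transform and its perturbations}\label{sec:model}

In this section $u\in C_c^\infty(\RR^n)$, and we split vectors as $z=(z_1,z')\in\RR\times\RR^{n-1}$. The norm of $H^{-1/2}$ is written $\|\cdot\|_{-1/2}$. For a smooth function depending on a small parameter $\ep$, the notation $a=\cO(\ep^j)$ means that $a$ and each of its derivatives are bounded by a constant times $\ep^j$, uniformly on the domain.

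\subsection{Almost straight curves}

\begin{lem}\label{lem:kernel}
Let $a\in C^\infty(\RR^n\times\RR\times\RR^n)$, with $a(z,\tau,v)=0$ unless $|\tau|,|v|\leq R$. Then
$$
\Big|\int a(z,\tau,v)\,u(z+\tau v)\,\overline{u(z)}\,dz\,d\tau\,dv\Big|\leq C_R\|a\|_{C^{n+4}}\|u\|_{-1/2}^2.
$$
\end{lem}

\begin{proof}
Assume $\|a\|_{C^{n+4}}=1$ and put $Pu(z)=\int a(z,\tau,v)u(z+\tau v)\,d\tau\,dv$. It suffices to bound $P:L^2\to H^1$. Indeed, the transpose of $P$ has the same form, with amplitude $a(z+\tau v,-\tau,v)$. Duality then bounds $P:H^{-1}\to L^2$, and interpolation bounds $P:H^{-1/2}\to H^{1/2}$.

Since $Pu(z)$ involves $u$ only within distance $R^2$ of $z$, a periodic partition of unity reduces us to the case where $a$ is supported in a ball of fixed radius in $z$. With $\hat a$ the Fourier transform of $a$ in $z$,
$$
Pu=(2\pi)^{-n}\int e^{iz\cdot\eta}p_\eta(D)u\,d\eta,\qquad
p_\eta(\zeta)=\int\hat a(\eta,\tau,v)e^{i\tau v\cdot\zeta}\,d\tau\,dv.
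$$
Integration by parts, $n+2$ times in $z$ and twice in $\tau$, gives
$$
|p_\eta(\zeta)|\leq C\langle\eta\rangle^{-n-2}\int_{|v|\leq R}\langle v\cdot\zeta\rangle^{-2}\,dv\leq C\langle\eta\rangle^{-n-2}\langle\zeta\rangle^{-1}.
$$
Multiplication by $e^{iz\cdot\eta}$ has norm at most $C\langle\eta\rangle$ on $H^1$, so we can integrate in $\eta$.
\end{proof}

Let $F(z,v)=\cO(\ep)$ take values in $\RR^n$, and let $b(z,\tau,v)=\cO(1)$ be real. Assume that both vanish for $|v|\geq R$ and that $b$ vanishes for $|\tau|\geq R$, with $R$ fixed. Let $\Gamma(\tau)=\Gamma_{z,v}(\tau)$ solve $\pa_\tau^2\Gamma=F(\Gamma,\pa_\tau\Gamma)$ with initial position $z$ and velocity $v$. Define
\begin{align*}
Tu(z,v)&=\int b(z,\tau,v)\,e^{\ep(z_1-\Gamma_1(\tau))}\,u(\Gamma(\tau))\,d\tau,\\
T_0u(z,v)&=\int b(z,\tau,v)\,u(z+\tau v)\,d\tau.
\end{align*}

\begin{prp}\label{prp:perturb}
For small $\ep$, with $\|\cdot\|$ the norm of $L^2(\RR^{2n})$,
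$$
\|Tu\|\leq C\|u\|_{-1/2},\qquad \big|\,\|Tu\|^2-\|T_0u\|^2\big|\leq C\ep\|u\|_{-1/2}^2.
$$
The constants depend only on $n$, $R$ and the bounds for $F/\ep$ and $b$.
\end{prp}

\begin{proof}
Gronwall's inequality, applied to the equation and its derivatives, gives $\Gamma(\tau)=z+\tau v+\cO(\ep)$ for $|\tau|\leq R$. The error vanishes for $|v|\geq R$. Expand $\|Tu\|^2$ as an integral in $(z,v,\tau_1,\tau_2)$. For fixed $\tau_1,\tau_2$ introduce the variables
$$
\tilde z=\Gamma(\tau_1),\qquad \tilde v=\int_0^1\pa_\tau\Gamma\big(\tau_1+r(\tau_2-\tau_1)\big)\,dr,
$$
so that $\Gamma(\tau_2)=\tilde z+(\tau_2-\tau_1)\tilde v$. We have $(\tilde z,\tilde v)=(z+\tau_1v,v)+\cO(\ep)$. For small $\ep$ this is a diffeomorphism of $\RR^{2n}$, with inverse $(z,v)=(\tilde z-\tau_1\tilde v,\tilde v)+\cO(\ep)$ and Jacobian $1+\cO(\ep)$. These bounds include derivatives in $\tau_1,\tau_2$. The exponential factors are $1+\cO(\ep)$ on the support of $b$. Hence
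$$
\|Tu\|^2=\int(a_0+a_1)\,u\big(\tilde z+(\tau_2-\tau_1)\tilde v\big)\,\overline{u(\tilde z)}\,d\tilde z\,d\tilde v\,d\tau_1\,d\tau_2,
$$
where
$$
a_0=b(\tilde z-\tau_1\tilde v,\tau_1,\tilde v)\,b(\tilde z-\tau_1\tilde v,\tau_2,\tilde v)=\cO(1),\qquad a_1=\cO(\ep).
$$
Both amplitudes vanish unless $|\tau_1|,|\tau_2|,|\tilde v|\leq R+1$, and $a_0$ contributes exactly $\|T_0u\|^2$. Apply Lemma~\ref{lem:kernel} to $a_0$ and to $a_1$, with $\tau=\tau_2-\tau_1$, and integrate in $\tau_1$.
\end{proof}

\subsection{The lower bound for straight lines}
The next lemma is the only place where the dimension matters. Put
$$
V=\{v:|v_1|\leq1,\ 1\leq|v'|\leq2\},\qquad K=\{(z,v):|z'|\leq2,\ v\in V\}.
$$

\begin{lem}\label{lem:slice}
Let $n\geq3$ and $Xu(z,v)=\int_\RR u(z+\tau v)\,d\tau$. If $u$ is supported in $\{|z'|\leq1\}$, then $\|u\|_{-1/2}\leq C\|Xu\|_{L^2(K)}$.
\end{lem}

\begin{proof}
A line that meets $\supp u$ has length at least $2$ inside $\{|z'|\leq2\}$. By Fubini's theorem, the Fourier transform of $Xu(\cdot,v)|_{v^\perp}$ is $|v|^{-1}\hat u|_{v^\perp}$. Since $1\leq|v|\leq3$ on $V$, Plancherel's theorem gives
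$$
C\|Xu\|^2_{L^2(K)}\geq\int_V\frac1{|v|}\int_{v^\perp}|\hat u(\zeta)|^2\,d\zeta\,dv
=\int_{\RR^n}\frac{|\hat u(\zeta)|^2}{|\zeta|}\operatorname{vol}_{n-1}(V\cap\zeta^\perp)\,d\zeta.
$$
The equality holds because both sides are the integral of $1_V(v)|\hat u(\zeta)|^2$ against the measure $\delta_0(v\cdot\zeta)\,dv\,d\zeta$. As $n\geq3$, every hyperplane $\zeta^\perp$ contains a vector with $v_1=0$ and $|v'|=3/2$. The ball of radius $1/2$ about this vector lies in $V$, so the last volume is bounded below.
\end{proof}

\section{Injectivity of the X-ray transform}

We return to the cylinder $Z$, and define $H^{-1/2}(Z)$ by means of a finite atlas of $Y$. Let
$$
\Omega=\{\xi\in TZ:\tfrac14\leq|\xi|\leq4\},\qquad\Omega_\mu=\{\xi\in\Omega:|ds(\xi)|\leq\mu\}.
$$
Everything will follow from this Carleman estimate.

\begin{thm}\label{thm:carleman}
Let $n\geq3$ and let $\mu>0$ be sufficiently small. There are $m$ and $N_0$ such that, if $N\geq N_0$ and $e^{Ns}f\in L^2(Z)$, then $Jf$ converges absolutely almost everywhere on $\Omega_\mu$, and
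\begin{equation}\label{eq:carleman}
N^{-m}\|e^{Ns}f\|_{-1/2}\leq\|e^{Ns}Jf\|_{L^2(\Omega_\mu)}\leq C_N\|e^{Ns}f\|_{-1/2}.
\end{equation}
\end{thm}

We prove this in Sections~\ref{sec:geodesics} and \ref{sec:column}, and deduce Theorem~\ref{thm:main} in Sections~\ref{sec:consequences} and \ref{sec:finite}. The proof uses a horizontal scale $\ell$ and a vertical scale $\delta$:
\begin{equation}\label{eq:scales}
N=\ep^{-7},\quad \ell=\ep^3,\quad \delta=\ep^8,\qquad\text{so that}\qquad
\ell^3/\delta=N\delta=\ep,\quad N\ell^2=1/\ep.
\end{equation}
We write $\alpha\lesssim\beta$ if $\alpha\leq N^m\beta$ for all large $N$, where $m$ and the threshold for $N$ depend only on the geometry and on $\mu$.

Multiplication by a function $\theta$ has norm at most $C\|\theta\|_{C^1}$ on $H^{-1/2}$. A coordinate change whose differential and inverse differential are $\cO(1)$ is bounded on $H^{-1/2}$, and dilating coordinates by powers of $\ep$ costs a power of $N$. All three facts follow from the corresponding bounds on $L^2$ and $H^1$ by interpolation and duality.

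\subsection{The geodesics}\label{sec:geodesics}
We use only the following properties of the setting of Section~\ref{sec:cylinder}.
\begin{itemize}
\item[(G1)] Let $y$ be $h_0$-normal coordinates on a ball of fixed radius about any $y_0\in Y$. The curves solve $(\ddot s,\ddot y)=G_{s,y}(\dot s,\dot y)$, with $G_{s,y}$ a vector of quadratic forms. The coefficients of $G$, $\hat g$ and $\hat g^{-1}$ are $\cO(1)$, uniformly in $y_0$. For vectors tangent to $Y$, the $\hat g$- and $h_0$-lengths differ by a factor of at most $11/10$.
\item[(G2)] The flow $\Phi_t\xi=\dot\gamma_\xi(t)$ is complete and preserves $\Omega$.
\item[(G3)] There is $c_0>0$ such that $\ddot s\geq c_0$ whenever $\dot\gamma\in\Omega_{c_0}$. This follows from \eqref{eq:convex}.
\end{itemize}
By (G1) the generator of $\Phi_t$ has bounded divergence on $\Omega$, so
\begin{equation}\label{eq:jacobian}
\|w\circ\Phi_t\|_{L^2(\Omega)}\leq e^{C|t|}\|w\|_{L^2(\Omega)}.
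\end{equation}
If $0<\mu\leq c_0$ and $\xi\in\Omega_\mu$, then (G3) gives $\dot s(t)\geq\min(\mu,c_0t-\mu)$ for $t\geq0$. Integrating this, and reversing time, we obtain
\begin{equation}\label{eq:escape}
s(\gamma_\xi(t))-s(\xi)\geq\mu|t|-2\mu^2/c_0,\qquad\xi\in\Omega_\mu,\ t\in\RR.
\end{equation}
For $N\mu>C$, Minkowski's inequality together with \eqref{eq:jacobian} and \eqref{eq:escape} yields
\begin{equation}\label{eq:forward}
\Big\|e^{Ns}\int_\RR|w|\circ\Phi_t\,dt\Big\|_{L^2(\Omega_\mu)}\leq C_N\|e^{Ns}w\|_{L^2(\Omega)}.
\end{equation}
With $w=f$ this proves the convergence statement of Theorem~\ref{thm:carleman}. It also shows that all terms of \eqref{eq:carleman} are continuous in the norm $\|e^{Ns}f\|_{L^2}$. We may therefore assume $f\in C_c^\infty(Z)$.

Next we break $J$ into short integrals. Choose a real $\rho\in C_c^\infty((-1,1))$ with integral $1$, and put
$$
Af(\xi)=\int\rho(\tau)f(\gamma_\xi(\delta\tau))\,d\tau,\qquad\text{so that}\qquad Jf=\int_\RR Af\circ\Phi_t\,dt\quad\text{on }\Omega_\mu.
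$$

\begin{lem}\label{lem:short}
We have $\|e^{Ns}Af\|_{L^2(\Omega)}\lesssim\|e^{Ns}f\|_{-1/2}$.
\end{lem}

\begin{proof}
By a fixed partition of unity on $Y$, we may assume that $f$ is supported over the concentric ball of half the radius in one of the charts of (G1). Put $z=(s,y)/\delta$, $\tau=t/\delta$ and $v=dz/d\tau$. Then $Ns=\ep z_1$, and the curves solve $dv/d\tau=\delta G_{\delta z}(v)$. Multiply this force by fixed cutoffs in $v$ and in $y=\delta z'$, chosen to leave unchanged the segments $\gamma_\xi([-\delta,\delta])$, $\xi\in\Omega$, that meet $\supp f$. The resulting force $F$ is $\cO(\ep)$.

Take $b=\rho(\tau)\psi(v)$, with a cutoff $\psi$ equal to $1$ on a large ball. Then $e^{Ns}Af=T(e^{Ns}f)$ at all points of $\Omega$ where $Af\neq0$, and the first bound of Proposition~\ref{prp:perturb} applies.
\end{proof}

The upper bound in \eqref{eq:carleman} now follows from \eqref{eq:forward} with $w=Af$.

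\subsection{The estimate on thin columns}\label{sec:column}
Fix $y_0\in Y$ and the coordinates of (G1). With $G^{(1)}$ the $s$-component of $G$, put
$$
q(s,y)=\tfrac12G^{(1)}_{s,0}(0,y),\qquad\sigma=s-q(s,y).
$$
Thus $q$ is a quadratic form in $y$ with $\cO(1)$ coefficients depending on $s$, and (G3) gives
\begin{equation}\label{eq:q}
\tfrac12c_0|y|^2\leq q\leq C|y|^2.
\end{equation}
Since $\pa_sq=O(|y|^2)$, the pair $(\sigma,y)$ is a coordinate system on the product of $\RR$ with a ball of fixed small radius. In these coordinates the acceleration is again quadratic in the velocity, with $\cO(1)$ coefficients.

If $y=0$ and $\dot\sigma=0$, then $\dot s=0$ and $\ddot\sigma=\ddot s-2q(s,\dot y)=0$. The coefficients of $\dot y_i\dot y_j$ in $\ddot\sigma$ therefore vanish at $y=0$, so
$$
\ddot\sigma=\sum a_{ijk}\,y_k\,\dot y_i\dot y_j+\sum a_i\,\dot\sigma\dot y_i+a_0\,\dot\sigma^2
$$
with $\cO(1)$ coefficients. We rescale by
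\begin{equation}\label{eq:rescale}
z=(\sigma/\delta,\ y/\ell),\qquad\tau=t/\ell,\qquad v=\frac{dz}{d\tau}=(\ell\dot\sigma/\delta,\ \dot y).
\end{equation}
Then $N\sigma=\ep z_1$, and
\begin{equation}\label{eq:force}
\frac{dv_1}{d\tau}=\frac{\ell^3}{\delta}\sum a_{ijk}z'_kv'_iv'_j+\ell\sum a_iv_1v'_i+\delta a_0v_1^2,\qquad\frac{dv'}{d\tau}=\ell\ddot y.
\end{equation}
By \eqref{eq:scales}, this force is $\cO(\ep)$ for bounded $z'$ and $v$, uniformly in $z_1\in\RR$ and in $y_0$.

Let $\chi=\chi(z')$ be a fixed smooth cutoff supported in $\{|z'|<1\}$ and equal to $1$ for $|z'|\leq1/2$. We regard it as a function on $Z$.

\begin{prp}\label{prp:column}
There is $c>0$ such that, uniformly in $y_0$,
$$
\|\chi e^{N\sigma}f\|_{-1/2}\lesssim\|e^{Ns}Jf\|_{L^2(\Omega_\mu)}+e^{-c/\ep}\|e^{Ns}f\|_{-1/2}.
$$
\end{prp}

\begin{proof}
Use \eqref{eq:rescale} to view
$$
K'=\{(z,v):|z'|\leq3,\ |v_1|\leq2,\ \tfrac12\leq|v'|\leq3\}
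$$
as a subset of $TZ$. On it, $dz\,dv$ and the measure of $TZ$ agree up to a power of $N$. Also $\dot y=v'$, $\dot\sigma=O(\delta/\ell)$ and $ds-d\sigma=O(\ell)$ there. Hence $K'\subset\Omega_{C_0\ell}\subset\Omega_\mu$ for a fixed $C_0\geq2$ and small $\ep$. By \eqref{eq:escape}, with $C_0\ell$ in place of $\mu$, there is a fixed $L\geq12$ such that
\begin{equation}\label{eq:late}
s(\gamma_\xi(t))-s(\xi)\geq\ell|t|,\qquad\xi\in K',\ |t|\geq L\ell.
\end{equation}

\emph{The segments in the column.} Cut off the force \eqref{eq:force} outside a fixed, sufficiently large ball in $(z',v)$, to obtain $F=\cO(\ep)$. For $|\tau|\leq L+1$, the curves starting in $K'$ equal $z+\tau v+\cO(\ep)$ and are unaffected by the cutoff. Since $|z'+\tau v'|\geq2$ for $|\tau|\geq10$, the function $\chi$ vanishes along these curves for $10\leq|\tau|\leq L+1$.

Take $b=\beta(\tau)\psi(z',v)$. Here $\beta\in C_c^\infty((-L,L))$ equals $1$ on $[-10,10]$, and $\psi$ is a cutoff supported in $K'$ and equal to $1$ on $K$. Let $u=\chi e^{N\sigma}f$, as a function of $z$. Then $T_0u=Xu$ on $K$, so Lemma~\ref{lem:slice} and Proposition~\ref{prp:perturb} give
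$$
\|u\|^2_{H^{-1/2}(\RR^n)}\leq C\|Tu\|^2+C\ep\|u\|^2_{H^{-1/2}(\RR^n)},
$$
with $C$ independent of $\ep$. We absorb the last term and undo the dilation:
\begin{equation}\label{eq:near}
\|\chi e^{N\sigma}f\|_{-1/2}\lesssim\|Tu\|.
\end{equation}

Put $f_t=(1-\chi)f$ for $|t|\leq L\ell$, and $f_t=f$ for $|t|>L\ell$. By the vanishing of $\chi$ noted above, and since $\delta<\ell$, we have for $\xi\in K'$
\begin{equation}\label{eq:split}
\begin{aligned}
\ell\,Tu(\xi)&=\psi e^{N\sigma}\int_{|t|\leq L\ell}(\chi f)(\gamma_\xi(t))\,dt
=\psi e^{N\sigma}\int_{|t|\leq L\ell}A(\chi f)(\Phi_t\xi)\,dt\\
&=\psi e^{N\sigma}\Big(Jf(\xi)-\int_\RR Af_t(\Phi_t\xi)\,dt\Big),
\end{aligned}
\end{equation}
where $\psi$ and $\sigma$ are evaluated at $\xi$. As $\sigma\leq s$, the term containing $Jf$ has norm $\lesssim\|e^{Ns}Jf\|_{L^2(\Omega_\mu)}$.

\emph{The remainder.} We claim that, for a fixed $c>0$,
\begin{equation}\label{eq:gain}
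s(\gamma_\xi(t))-\sigma(\xi)\geq c\ell(\ell+|t|)\qquad\text{if }\xi\in K'\text{ and }Af_t(\Phi_t\xi)\neq0.
\end{equation}
For $|t|>L\ell$ this follows from \eqref{eq:late} and $\sigma\leq s$. For $|t|\leq L\ell$, the curve meets $\supp(1-\chi)$ within time $\delta$ of $t$. Thus $|y|\geq\ell/3$ at $\gamma_\xi(t)$, and \eqref{eq:q} gives $s-\sigma\geq c_0\ell^2/18$ there. Between times $0$ and $t$ the coordinate $z_1$ changes by $O(1)$, so $\sigma$ changes by only $O(\delta)=O(\ep^2\ell^2)$. This proves \eqref{eq:gain}.

By Minkowski's inequality, \eqref{eq:gain} and \eqref{eq:jacobian},
$$
\Big\|e^{N\sigma}\int_\RR Af_t\circ\Phi_t\,dt\Big\|_{L^2(K')}
\lesssim\int_\RR e^{-cN\ell(\ell+|t|)+C|t|}\,\|e^{Ns}Af_t\|_{L^2(\Omega)}\,dt.
$$
Lemma~\ref{lem:short} and $\|\chi\|_{C^1(Z)}\lesssim1$ give $\|e^{Ns}Af_t\|_{L^2(\Omega)}\lesssim\|e^{Ns}f\|_{-1/2}$. Since $N\ell^2=1/\ep$ and $N\ell\to\infty$, the right side is $\lesssim e^{-c/\ep}\|e^{Ns}f\|_{-1/2}$. Together with \eqref{eq:near} and \eqref{eq:split}, this proves the proposition.
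\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:carleman}]
Take a partition of unity on $Y$ consisting of $O(\ep^{-4(n-1)})$ functions $\theta_j$, with gradients $O(\ep^{-4})$, each supported in a ball of radius $\ep^4$. Let $\chi_j,q_j,\sigma_j$ belong to the column over the center of the $j$th ball. On $\RR\times\supp\theta_j$ we have $\chi_j=1$, and $0\leq Nq_j\leq C\ep$ by \eqref{eq:q}. Hence
$$
e^{Ns}f=\sum_j(\theta_je^{Nq_j})\,\chi_je^{N\sigma_j}f,\qquad\|\theta_je^{Nq_j}\|_{C^1}\lesssim1.
$$
Summing Proposition~\ref{prp:column} over $j$, we find $m'$ such that
$$
\|e^{Ns}f\|_{-1/2}\leq N^{m'}\|e^{Ns}Jf\|_{L^2(\Omega_\mu)}+N^{m'}e^{-cN^{1/7}}\|e^{Ns}f\|_{-1/2}.
$$
For large $N$ the last term is absorbed, which gives the lower bound in \eqref{eq:carleman}.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:carleman}}\label{sec:consequences}
Let $n\geq3$, $\bar s\geq s_0$ and $O=\{s>\bar s\}$. Along a complete geodesic in $O$ the function $s$ is bounded below, so $|\dot s|<\mu$ on some time interval. By Theorem~\ref{thm:carleman} and \eqref{eq:IJ}, the integral $If$ therefore converges absolutely on almost every such geodesic when $f\in x^kL^2_g(O)$ with $k$ large.

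\begin{crl}\label{cor:rapid}
If $f\in x^kL^2_g(O)$ for all $k$, and $If=0$ on almost every complete geodesic in $O$, then $f=0$.
\end{crl}

\begin{proof}
Let $\tilde f=e^sf$ on $O$ and $\tilde f=0$ on $Z\setminus O$. Then $e^{Ns}\tilde f\in L^2(Z)$ for all $N$. Fix a small $\mu$ and put $s_1=\bar s+2\mu^2/c_0$. By \eqref{eq:escape}, the curves starting in $\Omega_\mu\cap\{s>s_1\}$ stay in $O$. By \eqref{eq:IJ}, $J\tilde f$ vanishes almost everywhere on this set. For $N\geq N_0$, Theorem~\ref{thm:carleman} thus gives
\begin{equation}\label{eq:growth}
\|e^{Ns}\tilde f\|_{-1/2}\leq N^me^{(N-N_0)s_1}\|e^{N_0s}J\tilde f\|_{L^2(\Omega_\mu)}\leq CN^me^{Ns_1}.
\end{equation}
If $\theta\in C_c^\infty(Z)$ is supported in $\{s\geq s_1+\eta\}$ with $\eta>0$, then
$$
|\langle\tilde f,\theta\rangle|\leq C\|e^{Ns}\tilde f\|_{-1/2}\|e^{-Ns}\theta\|_{H^1}\leq CN^{m+1}e^{-N\eta}\to0\qquad(N\to\infty).
$$
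Hence $f=0$ for $s>s_1$. Now let $\mu\to0$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:VZ}.

\subsection{Decay of finite order}\label{sec:finite}
The second assertion follows by the standard device of truncating the weight.

\begin{crl}\label{cor:finite}
There is $k$, independent of $\bar s$, such that Corollary~\ref{cor:rapid} holds under the sole decay assumption $f\in x^kL^2_g(O)$.
\end{crl}

\begin{proof}
For $\lambda\in\RR$ put $\phi_\lambda(s)=2s-\int_{-\infty}^s\kappa(r-\lambda-1)\,dr$. Then $1\leq\phi_\lambda'\leq2$, we have $\phi_\lambda=2s$ for $s\leq\lambda$, and $\phi_\lambda-s$ is constant for $s\geq\lambda+1$. Keep the metric and the curves, but use $\phi_\lambda(s)$ as a coordinate in place of $s$. Properties (G1)--(G3) persist with constants independent of $\lambda$; for (G3), note that $\frac{d^2}{dt^2}\phi_\lambda(s)=\phi_\lambda'\ddot s+\phi_\lambda''\dot s^2$. Moreover, $|d\phi_\lambda(\xi)|\leq\mu$ implies $|ds(\xi)|\leq\mu$. We can therefore fix $\mu,m,N_0$ so that, for $N\geq N_0$, we have \eqref{eq:carleman} and also
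\begin{equation}\label{eq:bent}
\|e^{N\phi_\lambda}w\|_{-1/2}\leq N^m\|e^{N\phi_\lambda}Jw\|_{L^2(\Omega_\mu)}
\end{equation}
for all $\lambda$ and all compactly supported $w\in L^2(Z)$.

Take $k=N_0$, and define $\tilde f$ and $s_1$ as before. Then $e^{N_0s}\tilde f\in L^2$, and $J\tilde f=0$ almost everywhere on $\Omega_\mu\cap\{s>s_1\}$. Suppose that $e^{Ns}\tilde f\in H^{-1/2}$ for some $N\geq N_0$. The truncations $w_j=\kappa(j-s)\tilde f$ converge to $\tilde f$ in both $e^{-N_0s}L^2$ and $e^{-Ns}H^{-1/2}$. By the upper bound in \eqref{eq:carleman}, $e^{Ns}Jw_j$ converges in $L^2(\Omega_\mu)$. The same bound at $N_0$ identifies the limit as $e^{Ns}J\tilde f$. For fixed $\lambda$ the function $e^{N(\phi_\lambda-s)}$ is bounded in $C^1$, so \eqref{eq:bent} passes to the limit $w=\tilde f$.

For $\lambda\geq s_1$, the right side of \eqref{eq:bent} is then at most $CN^me^{2Ns_1}$, with $C$ independent of $\lambda$ and $N$. Letting $\lambda\to\infty$ and using weak compactness, we obtain $e^{2Ns}\tilde f\in H^{-1/2}$, together with the bound \eqref{eq:growth} at $2N$. By induction that bound holds for $N=2^jN_0$, $j\geq1$, so $\tilde f=0$ for $s>s_1$ as before. In particular $f$ satisfies the hypotheses of Corollary~\ref{cor:rapid}.
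\end{proof}

\end{document}
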